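# A Dichotomy for Reset Loops in Two-Way Alternating Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-adjacency is the counterpart, for automata, of the ban on punctual intervals in Metric Interval Temporal Logic. For two-way one-clock alternating timed automata over finite words, it is known to make emptiness decidable, provided that no cycle of the automaton resets the clock. We determine what happens when this proviso is dropped.

Emptiness becomes undecidable, already for nondeterministic automata whose only guards are $x>1$ and $x>-1$. However, many reset loops are harmless. We sort guards into four kinds, and show that under every restriction on the kinds that may share a loop, emptiness is either EXPSPACE-complete or undecidable. The upper bound rests on making all recursive checks issued in one time unit share a bounded number of witnesses. The same method shows that universality is EXPSPACE-complete for *all* non-adjacent automata. It also shows that emptiness is decidable without non-adjacency when no constant is negative.

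## 1 Introduction

Alternating timed automata with one clock (1-ATA) are closed under Boolean operations. Their emptiness problem over finite words is decidable, though not primitive recursive [11, 13]. To handle specifications that refer to the past, it is natural to let the head move in both directions. Alur and Henzinger [2] introduced two-way timed automata, and obtained decidability for deterministic ones by bounding the number of visits to each letter.

Another route to decidability is to give up exact timing, as Metric Interval Temporal Logic (MITL) does [1]. For automata it is not enough to forbid $x=1$, since $x\le 1$ and $x\ge 1$ together have the same effect. Krishna, Madnani, Mazo and Pandya [8, 9] therefore proposed *non-adjacency*: between two resets, a non-zero constant may serve as a lower bound or as an upper bound, but not as both. They proved that emptiness is EXPSPACE-complete for non-adjacent two-way 1-ATA *in which no cycle resets the clock* [9]. This second condition rules out all recursion through timing constraints. It excludes even the automaton that follows a chain of events with consecutive distances in $[2,3]$. To our knowledge, it has remained open whether non-adjacency suffices without it.

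In this paper, we answer this question negatively and locate the boundary. A guard refers either to the future or to the past of the last reset, and it asks that the head be either near that reset or far from it. Emptiness is in EXPSPACE if each reset loop uses only future guards, only past guards, or only near guards. The same holds with "far" in place of "near". Guards outside the loops are subject to non-adjacency alone. These two classes are maximal: if any further combination of kinds is allowed in loops, emptiness is undecidable (Corollary 7.2).

We obtain two further results. Inclusion of a timed automaton in an arbitrary non-adjacent two-way 1-ATA is EXPSPACE-complete, and so is universality (Corollary 6.2). Moreover, the decidability theorem for one-way 1-ATA extends to all two-way 1-ATA with non-negative constants (Corollary 7.3).

Section 2 fixes the model, and Section 3 discusses earlier methods and outlines ours. We then replace the clock by jumps between consecutive time units (Section 4), bound the number of witnesses that these jumps need (Section 5), and derive the algorithms (Section 6). Section 7 gives the undecidability results. Full proofs are in the appendices.

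## 2 Preliminaries

A *timed word* over $\Sigma$ is a finite sequence $w=(a_1,\tau_1)\cdots(a_n,\tau_n)$ with $n\ge1$ and $0\le\tau_1\le\dots\le\tau_n$. We add endmarkers $a_0={\vdash}$ and $a_{n+1}={\dashv}$, with $\tau_0=0$ and $\tau_{n+1}=\tau_n$.

***Two-way 1-ATA.*** An *automaton* is a triple $A=(Q,q_0,\delta)$. For each state $q$ and each letter or endmarker $a$, the transition $\delta(q,a)$ is a positive Boolean formula over the following atoms:

- *guards* $x\bowtie k$, with ${\bowtie}\in\{<,\le,\ge,>\}$ and $k\in\mathbb Z$ written in binary;
- *moves* $(q',d)$, with $d\in\{-1,0,1\}$;
- *resets* $x.q'$.

In a configuration $(q,i,j)$, the head is at position $j$ and the last reset took place at $i$. The clock value is $\tau_j-\tau_i$, which can be negative. The *winning* configurations form the least set $W$ that contains $(q,i,j)$ whenever $\delta(q,a_j)$ is true. Here guards are evaluated on $\tau_j-\tau_i$, a move $(q',d)$ means $(q',i,j+d)\in W$, and a reset $x.q'$ means $(q',j,j)\in W$. Moves off the word are false. The language $L(A)$ consists of the words on which $(q_0,0,0)$ is winning. Up to presentation, this is the model of [9].

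The automaton is *nondeterministic* if each transition is a disjunction of conjunctions, each containing at most one move or reset.

***Non-adjacency.*** An *entry* is $q_0$ or a state $q$ such that $x.q$ occurs in $\delta$. The *island* of $q$ consists of the states reachable from $q$ by moves alone, with their transitions. We say that $A$ is *adjacent at* $k\neq0$ if some island contains both a lower bound ($x>k$ or $x\ge k$) and an upper bound ($x<k$ or $x\le k$). It is *non-adjacent* if there is no such $k$.

***Loops and profiles.*** The *reset graph* has the entries as vertices, and an edge $q\to q'$ if $x.q'$ occurs in the island of $q$. A *loop* is a strongly connected component of this graph that contains an edge. The automata with reset-free loops of [9] are those that have no loop in this sense.

Guards with constant $0$ have no kind. The others have one of four *kinds*, where $k\ge1$:

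| | near | far |
|---|---|---|
| future | $\mathsf{fn}$: $x<k$, $x\le k$ | $\mathsf{ff}$: $x>k$, $x\ge k$ |
| past | $\mathsf{pn}$: $x>-k$, $x\ge -k$ | $\mathsf{pf}$: $x<-k$, $x\le -k$ |

The *profile* of a loop is the set of kinds occurring in the islands of its entries. We name the six pairs of kinds:
$$\begin{array}{lll}
\mathsf{Future}=\{\mathsf{fn},\mathsf{ff}\}, & \mathsf{Near}=\{\mathsf{fn},\mathsf{pn}\}, & \mathsf{Lower}=\{\mathsf{ff},\mathsf{pn}\},\\
\mathsf{Past}=\{\mathsf{pn},\mathsf{pf}\}, & \mathsf{Far}=\{\mathsf{ff},\mathsf{pf}\}, & \mathsf{Upper}=\{\mathsf{fn},\mathsf{pf}\}.
\end{array}$$

**Definition 2.1 (Tame automaton).** A non-adjacent automaton is *tame* if there is $D\in\{\mathsf{Near},\mathsf{Far}\}$ such that the profile of each loop is contained in $\mathsf{Future}$, in $\mathsf{Past}$, or in $D$.

**Example 2.2.** Consider an automaton that repeatedly hops, forwards or backwards, to an event at distance less than $2$, and checks that the visited letters spell a word of a given regular language. Its loops have profiles within $\mathsf{Near}$. Repeated forward hops of duration in $[2,3]$ give a loop of profile $\mathsf{Future}$. One tame automaton can run both searches, and evaluate MITL formulas with past along the way.

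***Finite automata.*** A *2AFA* is an automaton without guards or resets that reads untimed words and can sense their ends. We use the following standard fact; see [6, 14].

**Fact 2.3.** A 2AFA with $s$ states has NFAs with $2^{\mathrm{poly}(s)}$ states for its language and for the complement. They can be built in time polynomial in this bound and in the size of the 2AFA. Emptiness of 2AFA is in PSPACE.

## 3 Existing results and overview of our approach

**The loop-free method [8, 9].** An island is turned into a finite automaton over words in which the positions relevant to each guard are marked. A loop-free automaton then unfolds into a nested temporal formula. We reuse the first step. The unfolding needs an acyclic reset graph.

**One-way recursion [5, 7].** Ferrère [5] studies regular expressions with non-singular durations, which correspond to nondeterministic one-way automata. Krishna, Madnani, Majumdar and Pandya [7] treat very weak one-way alternating automata with one-sided constraints. In both cases a run only moves forward, so it cannot justify itself in a circle.

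**Partial punctuality [10, 12].** Logics with past remain decidable over finite words if exact constraints are allowed in one direction only. These logics have no recursion through resets. Like these works, we add silent events to the word.

**Sharing witnesses [1, 3, 4].** Procedures for MITL use the fact that one event can discharge many pending obligations. Bouyer, Srivathsan and Vishwanath [3] state this as explicit rules that redirect an obligation to the witness of another one. We need this technique in the presence of recursion.

**Our approach.** With loops, an obligation cannot be freely redirected, because the new witness may itself depend on that obligation. This is a real obstacle. Suppose that an automaton resets at an event $e$, moves to a later event $e'$ with $x\ge1$, resets, returns to an event $e''$ with $x\ge-1$, and steps to the predecessor of $e''$. If timestamps are distinct, such a round ends to the left of $e$ only when $e'$ is exactly one time unit after $e$. Thus the requirement that a run terminates can enforce punctuality.

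We overcome the obstacle in two ways, depending on the loop. If its guards all point to the future, we choose the *order* in which obligations are discharged, so that each time unit consults only boundedly many versions of the next one. If its guards are all near, we change the *timestamps*, so that a single link serves all obligations between two events that must stay in place. Past and far loops are symmetric. The two retimings go in opposite directions, and Section 7 shows that this conflict cannot be avoided.

## 4 Jump automata

We first make fractional parts explicit. We use two new letters, called *ticks*: $\#$ marks an integer time and $\circ$ marks any other instant.

**Definition 4.1 (Grid).** A *grid* is a word $v$ that starts with $\#$ and whose non-tick letters spell ${\vdash}a_1\cdots a_n{\dashv}$, where $\vdash$ directly follows a $\#$ and $\dashv$ directly follows $a_n$. Cutting $v$ before each $\#$ gives its *rows*, numbered so that $\vdash$ lies in row $0$. Cutting $v$ before each tick gives its *blocks*.

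A *timing* $\phi$ gives each tick a *phase* in $[0,1)$. Phases are $0$ on $\#$ and strictly increase within each row. Other positions inherit the phase of the tick of their block.

Position $j$ of row $c$ has time $c+\phi(j)$. Erasing the ticks gives a timed word $w(v,\phi)$. A timed grid is *uniform* if all rows have the same set of phases. It is *$M$-full* if, in addition, at least $M$ rows precede the row of $\vdash$ and at least $M$ rows follow that of $\dashv$. Every timed word arises from an $M$-full grid. Positions of a grid may also carry *labels* from a finite set.

**Definition 4.2 (Jump automaton).** A *jump automaton* is a 2AFA over grids with additional atoms $\langle d,\bowtie,p\rangle$, where $d=\pm1$, ${\bowtie}\in\{\le,=,\ge\}$ and $p$ is a state. At position $j$ of row $c$, this *jump* is true if $p$ is winning at some tick $t$ of row $c+d$ with $\phi(t)\bowtie\phi(j)$. Winning is again a least fixed point.

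The jumps $\langle1,\le,p\rangle$, $\langle1,\ge,p\rangle$, $\langle-1,\ge,p\rangle$ and $\langle-1,\le,p\rangle$ have kinds $\mathsf{fn}$, $\mathsf{ff}$, $\mathsf{pn}$ and $\mathsf{pf}$, respectively. A jump with $=$ is *exact*, and has both kinds of its direction. A *component* is a strongly connected component of the state graph, whose edges are the moves and jumps. A jump is *internal* if its source and target lie in the same component.

To simulate a guard $x>k$ with $k\geq 1$, we make $k$ jumps $\langle1,\ge,\cdot\rangle$ and pretend that the tick reached is exactly $k$ units after the reset. This can only make the guard harder to satisfy, and on a full grid nothing is lost.

**Theorem 4.3.** Let $A$ have constants in $[-M,M]$, where $M\geq 1$ is given in binary. One can compute in exponential time a jump automaton $J_A$ such that:

1. If $J_A$ accepts $(v,\phi)$, then $A$ accepts $w(v,\phi)$. The converse holds on $M$-full grids.
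2. $J_A$ has an exact jump in direction $d$ only if $A$ is adjacent at a constant of sign $d$.
3. If a component of $J_A$ has internal jumps, their kinds all belong to the profile of a single loop of $A$.

If $A$ is non-adjacent, one can also compute in exponential time a jump automaton $\widetilde J_A$ with no exact and no internal jumps such that:

4. If $\widetilde J_A$ accepts some labelling of $(v,\phi)$, then $A$ rejects $w(v,\phi)$. The converse holds on $M$-full grids.

## 5 Reducing the number of witnesses

Fix a jump automaton $J$ with $m$ states and a timed grid. A *fact* is a pair consisting of a state and a position. A *schedule* lists the winning facts so that the transition formula of each one is made true by the facts before it.

**One-way components.** A component is *one-way* if all its internal jumps have the same direction, and *two-way* otherwise. A jump is *ordinary* unless it is internal to a two-way component.

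Suppose that a schedule derives a fact in row $c$ whose transition formula contains an ordinary jump $\langle d,\bowtie,p\rangle$. The set of ticks of row $c+d$ at which $p$ has been derived so far is called a *$(c,d,p)$-snapshot*. An inexact jump that is true at this step can use the first or the last tick of the snapshot as its witness. This creates no circularity.

The usual fixed-point iteration can produce unboundedly many snapshots, since two rows may grow in lockstep. For a component that jumps to the right, we instead always work in the rightmost row where progress is possible. Row $c$ can then influence later rows only through its last position, which holds at most $m$ facts.

**Lemma 5.1.** There is a schedule with at most $m+2$ distinct $(c,d,p)$-snapshots for each $c$, $d$ and $p$.

**Two-way components.** We next replace the timing by a bounded amount of information per row.

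**Definition 5.2 (Bridging).** A *bridging* $\beta$ of a grid gives, for each two consecutive rows, a set of pairs of ticks called *bridges*, with one end in each row. The two $\#$ form a bridge, and distinct bridges between the same rows neither cross nor share an end. The *width* of $\beta$ is the largest number of bridges between two rows.

On $(v,\beta)$, a jump $\langle d,\ge,p\rangle$ is executed as follows. Start from the tick of the current block, move right within the row to a bridge towards direction $d$, and cross it. Then move right within the new row to a tick where $p$ is winning. Both walks may be empty. For $\langle d,\le,p\rangle$, replace "right" by "left".

In a uniform grid, number the ticks of each row as *columns* $0,1,2,\dots$. We keep a straight bridge in the columns of the witnesses provided by Lemma 5.1. In each gap between these columns, we add one slanted bridge.

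**Example 5.3.** Suppose that the columns are $0,\dots,6$ and that we keep $0$ and $4$. For near jumps we add the bridges $(1,3)$ and $(5,6)$, writing the column of the earlier row first. A jump $\langle1,\le,p\rangle$ from column $2$ to column $2$ now walks left to column $1$, crosses to column $3$, and walks left to its target. The same bridge serves every near jump within columns $1$ to $3$, in both directions.

Call $J$ *tame* if it has no exact jumps, and the internal jumps of its two-way components either all have kinds in $\mathsf{Near}$ or all have kinds in $\mathsf{Far}$.

**Theorem 5.4.** Let $J$ be tame, and let $v$ be a possibly labelled grid.

1. If $J$ accepts $(v,\beta)$ for some bridging $\beta$, then it accepts $(v,\phi)$ for some timing $\phi$.
2. If $J$ accepts a uniform $(v,\phi)$, then it accepts $(v,\beta)$ for some $\beta$ of width at most $8m(m+2)+2$.

## 6 Decision procedures

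A bridging of bounded width can be written into the letters of the grid, and a 2AFA can then follow the bridges. This removes time from the problem.

**Theorem 6.1.** Given a tame automaton $A$ and a non-adjacent automaton $B$, one can decide in EXPSPACE whether $L(A)\subseteq L(B)$.

No condition is placed on the loops of $B$. Intuitively, rejection is a greatest fixed point, for which circular justifications are allowed.

**Corollary 6.2.** The following problems are EXPSPACE-complete:

1. emptiness of tame automata;
2. universality of non-adjacent automata;
3. inclusion of a nondeterministic timed automaton, with any number of clocks, in a non-adjacent automaton.

With exact jumps, the first and last ticks of a snapshot no longer suffice. However, Lemma 5.1 still lets us write the snapshots into the word. A 2AFA can then check that the recursion terminates, while a one-way 1-ATA checks the timing.

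**Theorem 6.3.** Emptiness is decidable for automata that satisfy both of the following conditions:

- the constants at which the automaton is adjacent all have the same sign;
- the profile of each loop is contained in $\mathsf{Future}$ or in $\mathsf{Past}$.

## 7 Undecidability and classification

The remaining profiles can compare two lists of unbounded length. The automaton travels back and forth between the lists. Each trip certifies a strict inequality between fractional parts, and the trips can terminate only if the lists interleave. For $\mathsf{Lower}$ or $\mathsf{Upper}$, a single loop forces the interleaving. A near loop or a far loop alone does not, but one of each does.

**Theorem 7.1.** Emptiness is undecidable for nondeterministic non-adjacent automata in each of the following cases:

1. the only guards are $x>1$ and $x>-1$;
2. the only guards are $x<1$ and $x<-1$;
3. only these four guards are used, and the profile of each loop is contained in $\mathsf{Near}$ or in $\mathsf{Far}$.

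We can now state the two classifications. For a set $\mathcal P$ of profiles, let $\mathcal C(\mathcal P)$ be the class of non-adjacent automata in which the profile of each loop is contained in some member of $\mathcal P$.

**Corollary 7.2.** Emptiness for $\mathcal C(\mathcal P)$ is undecidable if some member of $\mathcal P$ contains $\mathsf{Lower}$ or $\mathsf{Upper}$, or if both $\mathsf{Near}$ and $\mathsf{Far}$ belong to $\mathcal P$. In all other cases it is EXPSPACE-complete.

The theorem of [9] is the case $\mathcal P=\emptyset$. The second classification does not assume non-adjacency.

**Corollary 7.3.** Let $K$ be a set of kinds. For automata whose guards have constant $0$ or a kind in $K$, emptiness is:

- undecidable, if $K$ contains $\mathsf{Lower}$ or $\mathsf{Upper}$;
- decidable but not primitive recursive, if $K$ is $\mathsf{Future}$ or $\mathsf{Past}$;
- in EXPSPACE, otherwise.

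## 8 Conclusion

Non-adjacency alone makes universality of two-way 1-ATA decidable, but not emptiness. For emptiness, we have identified the two maximal decidable classes defined by loop profiles. Both have the same complexity as the loop-free class.

Two questions remain. Our schedule relies on the existence of a rightmost row, so infinite words require a new argument. Also, we have not classified automata that combine adjacency with near or far loops, since our retiming does not preserve exact jumps.

## A Appendix for Section 4

### Proof of Theorem 4.3

Fix a timed grid, and identify its non-tick positions with the positions of its timed word. A *call* is a pair $(q,a)$, where $q$ is an entry and $a$ is a non-tick position.

For a set $X$ of calls, let $F(X)$ be the set of calls $(q,a)$ such that $(q,a,a)$ is winning when each reset $x.q'$ at a position $j$ is read as "$(q',j)\in X$". The operator $F$ is monotone. Cutting a finite derivation at its resets shows that $(q,a,a)$ is winning for $A$ iff $(q,a)$ belongs to the least fixed point $\mu F$.

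**An NFA for each island.** Fix an entry $q$. Consider a grid with two annotations:

- each non-tick position $j$ carries a set $Y_j$ of successors of $q$ in the reset graph;
- positions $t_{-M},\dots,t_M$ in consecutive rows are marked, where $t_0$ is not a tick.

The *virtual evaluation* runs the island from state $q$ at $t_0$, skipping ticks. It reads $x.q'$ at $j$ as "$q'\in Y_j$". It reads guards at $j$ as though $x<k$, $x=k$ or $x>k$, according to whether $j$ lies before, inside or after the block of $t_k$.

The place of a position relative to the marked blocks takes $4M+3$ values. An NFA with $O(M)$ states can guess and verify these places. With the places given in the input, the virtual evaluation is a 2AFA with $O(|Q|)$ states. Fact 2.3 thus gives NFAs $N_q$ and $\widetilde N_q$ of exponential size that accept the annotated grids on which the virtual evaluation succeeds and fails, respectively.

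**Choosing the marks.** Let $t_0=a$. Call the marking *cautious* if, for every $k\ne0$,

- $\phi(t_k)\ge\phi(a)$ whenever the island has a lower bound with constant $k$, and
- $\phi(t_k)\le\phi(a)$ whenever the island has an upper bound with constant $k$.

Under a cautious marking, every guard of the island that is virtually true is true. For instance, if $x>k$ is virtually true at $j$, then the time of $j$ exceeds that of $t_k$, which is at least the time of $a$ plus $k$. The other guards are similar, and guards with constant $0$ are evaluated exactly.

Call the marking *generous* if it satisfies the reversed inequalities. Then every true guard of the island is virtually true. A marking with $\phi(t_k)=\phi(a)$ for all constants $k$ of the island is both cautious and generous. Such a marking exists in every $M$-full grid.

**Constructing $J_A$.** There is a state $[q]$ for each entry $q$. To simulate a transition of $N_q$ at a non-tick position $j$, the automaton guesses $Y_j$ and spawns $[q']$ at $j$ for every $q'\in Y_j$. With this convention, each entry $q$ has its own family of auxiliary states. Below, $r$ and $r'$ are states of $N_q$, and $c$ is the current row.

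- $\mathsf{Row}(r,r')$ checks that $N_q$ can read row $c$ from $r$ to $r'$, with the current position as the only mark. It guesses a transition on the current letter. One branch simulates $N_q$ backwards to the start of the row, and another simulates it forwards to the end.
- $\mathsf{Pre}(r)$ checks that $N_q$ can read the rows before $c-M$, unmarked, from an initial state to $r$. Similarly, $\mathsf{Suf}(r)$ checks that $N_q$ can read the rows after $c+M$ from $r$ to a final state. Both locate these rows by counting the letters $\#$.
- $\mathsf{Go}(k,r,r')$, for $|k|\le M$, travels to row $c+k$ and enters $\mathsf{Row}(r,r')$. It fails if that row does not exist. For $k=0$ it stays in place. If $k\neq0$ is not a constant of the island, it walks to the $\#$ of that row. Otherwise it makes $|k|$ jumps $\langle\operatorname{sgn}k,\bowtie,\cdot\rangle$, counting them in its state. Here $\bowtie$ is $\ge$ if $k$ occurs only in lower bounds, $\le$ if it occurs only in upper bounds, and $=$ if it occurs in both.

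These states are combined by the following transitions, which do not move the head:
$$[q]=\bigvee_r \mathsf{Pre}(r)\wedge\mathsf{Chain}(-M,r),\qquad \mathsf{Chain}(M+1,r)=\mathsf{Suf}(r),$$
$$\mathsf{Chain}(k,r)=\bigvee_{r'}\mathsf{Go}(k,r,r')\wedge\mathsf{Chain}(k+1,r')\qquad(|k|\le M).$$
The initial state walks to $\vdash$ and enters $[q_0]$. The construction takes exponential time.

**Correctness.** Let $G(X)$ be the set of calls $(q,a)$ for which $[q]$ succeeds at $a$ when each spawned $[q']$ at $j$ is read as "$(q',j)\in X$". The calls at which $[q]$ is winning form $\mu G$.

By construction, $(q,a)\in G(X)$ iff $N_q$ accepts for some marking reachable by the $\mathsf{Go}$ states and some sets $Y_j\subseteq\{q' : (q',j)\in X\}$. Reachable markings are cautious, and transitions of $A$ are positive formulas. Hence $G(X)\subseteq F(X)$. On an $M$-full grid, the jumps can preserve the phase, so $G(X)=F(X)$. This proves item 1.

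Item 2 follows from the choice of $\bowtie$. For item 3, note that every jump in the family of $q$ has the kinds of guards of the island of $q$. Since the jumps are counted, a cycle through such a jump must spawn some $[q']$. The cycle therefore projects to a non-empty closed walk through $q$ in the reset graph. So all internal jumps of a component come from entries of one loop.

**Constructing $\widetilde J_A$.** By the Knaster–Tarski theorem, $A$ rejects iff some set $X$ of calls satisfies $F(X)\subseteq X$ and omits the initial call. The labels of the grid encode such an $X$.

The automaton $\widetilde J_A$ checks that the initial call is omitted. For every call $(q,a)\notin X$, it starts the family of $q$ at $a$, with three changes. It uses $\widetilde N_q$ in place of $N_q$, it reads the sets $Y_j$ from the labels without spawning anything, and it exchanges $\le$ and $\ge$ in jumps.

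The reachable markings are now generous, so failure of the virtual evaluation implies $(q,a)\notin F(X)$. Acceptance thus implies $F(X)\subseteq X$. Conversely, if $A$ rejects and the grid is $M$-full, take $X=\mu F$ and let all jumps preserve the phase. No jump lies on a cycle, and none is exact because $A$ is non-adjacent. This proves item 4. ∎

## B Appendix for Section 5

### Proof of Lemma 5.1

Treat the components bottom-up, finishing each one before any component that can reach it. Within a component $S$, add derivable facts one at a time until none is left, with the following priorities:

- If all internal jumps of $S$ go right, or there are none, choose a new fact in the rightmost possible row.
- Otherwise, if they all go left, choose one in the leftmost possible row.
- Otherwise, choose arbitrarily.

This lists exactly the winning facts.

Fix $c$, $d$ and $p$, and let $S$ be the component of $p$. A jump to $p$ from another component is considered only after $S$ is finished. All such jumps therefore give the same snapshot. It remains to count the snapshots of internal jumps when $S$ is one-way. By symmetry, assume $d=1$.

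Let $z$ be the last position of row $c$. While $S$ is treated, lower components do not change. Whether an $S$-fact in a row after $c$ is derivable thus depends only on the $S$-facts in those rows and the $S$-facts at $z$. Indeed, moves have length at most one, and internal jumps go right.

Let $s<s'$ be two steps that derive $S$-facts in row $c$. Just before step $s$, no new $S$-fact is derivable after row $c$, by the choice of priorities. If steps $s,\dots,s'-1$ add no fact at $z$, then by induction they add no fact after row $c$ either. In that case the snapshots at $s$ and $s'$ coincide.

The snapshot is therefore determined by the number of $S$-facts derived so far at $z$. This number takes at most $m+1$ values. ∎

### Proof of Theorem 5.4

**From bridges to phases.** We choose $\phi$ row by row, so that the two ends of each bridge have equal phases. Time the first row arbitrarily. Given the phases of row $c$, copy them along the bridges to row $c+1$. The copied phases strictly increase, and $\#$ receives $0$. By density, they extend to a timing of the whole row.

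Every jump executed along a bridge now satisfies its phase inequality. By induction on derivations, every winning fact of $(v,\beta)$ is winning in $(v,\phi)$.

**From phases to bridges.** Take the schedule of Lemma 5.1, and fix rows $c$ and $c+1$. We *keep* column $0$, and the first and last column of every non-empty $(c,1,p)$-snapshot and $(c+1,-1,p)$-snapshot. At most $4m(m+2)+1$ columns are kept. For each kept column $e$, add the bridge $(e,e)$.

For each maximal interval $[e,e']$ of columns that are not kept, add one more bridge. This is $(e,e')$ in the near case and $(e',e)$ in the far case. No two bridges cross or share an end. Every such interval follows a kept column, so the width is at most $8m(m+2)+2$.

We show that the schedule is also a derivation in $(v,\beta)$. It suffices to consider a jump that is true at some step, given the earlier facts, and to execute it along a bridge using only those facts.

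*The jump is ordinary.* Suppose that it is $\langle d,\ge,p\rangle$ and starts in column $\alpha$. The last column $e$ of its snapshot satisfies $e\ge\alpha$, and $(e,e)$ is a bridge. Walking right to $e$ and crossing reaches an earlier fact with state $p$. For $\le$, use the first column of the snapshot.

*The jump is internal to a two-way component.* Consider the near case. Whatever its direction, the jump connects a column $\alpha$ of row $c$ with a column $\alpha'\le\alpha$ of row $c+1$. Any bridge $(e,e')$ with $e\le\alpha$ and $\alpha'\le e'$ executes it with the same target.

If some kept column lies in $[\alpha',\alpha]$, its straight bridge qualifies. Otherwise $\alpha'$ and $\alpha$ lie in the same maximal interval $[e,e']$, and its slanted bridge qualifies. In the far case all these inequalities are reversed. ∎

## C Appendix for Section 6

### Proof of Theorem 6.1

Let $M$ bound the constants of both automata. Let $J$ be the conjunction of $J_A$ and $\widetilde J_B$, where $J_A$ ignores the labels. By Theorem 4.3, $J$ is tame and has exponential size. Let $m$ be its number of states, and put $N=8m(m+2)+2$.

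We claim that $L(A)\not\subseteq L(B)$ iff $J$ accepts a labelled grid with a bridging of width at most $N$. A word of $L(A)\setminus L(B)$ yields an accepted $M$-full grid by Theorem 4.3, and hence such a bridging by Theorem 5.4(2). Conversely, an accepted bridging yields an accepted timed grid by Theorem 5.4(1). Its timed word lies in $L(A)\setminus L(B)$ by Theorem 4.3.

Encode a bridging by numbering the bridges between two rows from left to right, and writing each number on both ends. A tick thus carries at most one incoming and one outgoing number from $\{1,\dots,N\}$. A finite automaton with $O(N^2)$ states checks that the input encodes a bridged grid.

A 2AFA executes a jump by walking to a bridge, remembering its number, and finding that number in the neighbouring row. This needs $O(mN)$ further states. We obtain a 2AFA of exponential size, whose emptiness is decidable in exponential space by Fact 2.3. ∎

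### Proof of Corollary 6.2

For the upper bounds in items 1 and 2, apply Theorem 6.1 with $L(B)$ empty and with $L(A)$ universal, respectively.

For item 3, use the edges of the timed automaton as the alphabet, and let $B$ read the letter of each edge. An automaton $A$ checks that the edges form an accepting path. For each atomic constraint $y\bowtie k$ on an edge, it spawns a branch that resets $x$, walks left to the previous reset of $y$ (or to $\vdash$), and tests $-x\bowtie k$. Equalities are split into two constraints, and each constraint has its own island. Thus $A$ is non-adjacent and has no loops.

For hardness, recall that MITL satisfiability is EXPSPACE-hard over finite words [1]. The translation of [13] turns an MITL formula, or its negation, into a 1-ATA of polynomial size without loops. Each island tests the endpoints of a single non-singular interval, so this automaton is non-adjacent. Unsatisfiability thus reduces to each of the three problems. ∎

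### Proof of Theorem 6.3

Suppose first that $A$ is adjacent only at positive constants. By Theorem 4.3, $L(A)\neq\emptyset$ iff $J=J_A$ accepts some timed grid. Moreover, all components of $J$ are one-way, so all jumps are ordinary, and no leftward jump is exact. Let $m$ be the number of states of $J$.

**Labels.** We label ticks with sets of *offers* $(d,p,h)$ and *requests* $(d,\bowtie,p,h)$, where $\langle d,\bowtie,p\rangle$ is a jump of $J$ and $1\le h\le m+2$. A labelled timed grid is *consistent* if every request $(d,\bowtie,p,h)$ at a tick $t$ of row $c$ is served. This means that some tick $t'$ of row $c+d$ with $\phi(t')\bowtie\phi(t)$ carries the offer $(d,p,h)$.

Let $J^\circ$ be the 2AFA obtained by replacing each jump $\langle d,\bowtie,p\rangle$ as follows. It chooses a request $(d,\bowtie,p,h)$ on the tick of the current block. It then starts $p$ at *all* ticks of the neighbouring row in direction $d$ that carry the offer $(d,p,h)$.

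If $J^\circ$ accepts a consistent grid, then $J$ accepts it too, because one of these ticks is a legal target of the jump.

Conversely, suppose that $J$ accepts, and take the schedule of Lemma 5.1. Put the offer $(d,p,h)$ on the ticks of the $h$-th $(c,d,p)$-snapshot, for each $c$. Add every request that is served. A jump that is true at some step can now choose the number of its snapshot. All facts that it starts occur earlier in the schedule. Hence $J^\circ$ accepts.

**Checking consistency.** View a labelled timed grid, ticks included, as a timed word starting at time $0$. A one-way 1-ATA can check that the timestamps come from a timing:

- consecutive letters $\#$ are one unit apart, and the last row lasts less than one unit;
- the delay is positive before each tick except the first, and zero before all other letters.

For a rightward request, it resets at the request and looks for a matching offer in the next row with $x\bowtie1$.

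For a leftward request, $\bowtie$ is $\ge$ or $\le$. If all occurrences of the request in row $c$ are served, then one tick of row $c-1$ serves them all, namely the last or the first one with the offer. So, for each row and request, the 1-ATA either checks that there is no occurrence or guesses this tick. In the latter case it resets there, and tests $x\le1$ (for $\ge$) or $x\ge1$ (for $\le$) at every occurrence in row $c$. The first row may contain no leftward request.

Intersect this 1-ATA with NFAs for $J^\circ$ and for the set of grids. Emptiness of one-way 1-ATA over finite words is decidable [11, 13], which settles this case.

If $A$ is adjacent only at negative constants, read the labelled grid from right to left, with time reversed. The same checks apply with the two directions exchanged. ∎

## D Appendix for Section 7

### Proof of Theorem 7.1

We reduce from Post's correspondence problem. Fix pairs $(u_i,u'_i)$ of non-empty words. The construction has two parameters $s,s'\in\{\uparrow,\downarrow\}$, whose values give the three cases.

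**Encoding.** A *cell* is a header followed by a word over $\{\bullet,\uparrow,\downarrow\}$ that contains each arrow exactly once. The input is a sequence of cells, divided into a left part and a right part. Read outwards from the centre, the headers of the two parts spell
$$i_1u_{i_1}\cdots i_\ell u_{i_\ell}\,\bot\qquad\text{and}\qquad j_1u'_{j_1}\cdots j_{\ell'}u'_{j_{\ell'}},$$
where $\ell,\ell'\ge1$ and $\bot$ is a sentinel. Each header also records its part, and whether it is the first or last index, or the first or last letter, of that part. The automaton checks this regular format in an initial pass.

It then compares the index cells of the two parts, and afterwards the letter cells, by the same procedure. Let $P_1,\dots,P_n$ and $R_1,\dots,R_{n'}$ be the cells to be compared, listed outwards. Let $P_{n+1}$ be the sentinel cell. The procedure must ensure that $n=n'$, and that $P_i$ and $R_i$ carry the same symbol for each $i\le n$.

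**Transfers.** Number the cells from left to right. The *offset* of an event is its timestamp minus the number of its cell. A *hop* resets the clock, walks to any event of a neighbouring cell, and tests one guard:

| | rightwards | leftwards |
|---|---|---|
| $\uparrow$-hop | $x>1$ | $x>-1$ |
| $\downarrow$-hop | $x<1$ | $x<-1$ |

The guard of an $\uparrow$-hop says exactly that the offset increases, and that of a $\downarrow$-hop says that it decreases.

Let $V_\uparrow(C)$ be the offset of the $\uparrow$ of cell $C$, and let $V_\downarrow(C)$ be minus the offset of its $\downarrow$. An *$s$-transfer* from $C$ to another cell $C'$ is a sequence of $s$-hops in one direction, from the arrow $s$ of $C$ to the arrow $s$ of $C'$. It certifies that $V_s(C)<V_s(C')$.

Using transfers between consecutive members of each list, the automaton first checks that $V_s$ and $V_{s'}$ strictly increase along $P_1,\dots,P_{n+1}$ and along $R_1,\dots,R_{n'}$.

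**Descents.** Let $C_1,\dots,C_{p+1}$ and $D_1,\dots,D_r$ be lists in opposite parts, along which $V_s$ and $V_{s'}$ strictly increase. An *$(s,s')$-descent* succeeds at once if $p=0$. Otherwise it starts at $C_p$ and repeats the following *round*:

1. Make an $s$-transfer from the current cell to some $D_j$.
2. Make an $s'$-transfer from $D_j$ to some $C_h$.
3. Stop with success if $h\le2$. Otherwise walk to $C_{h-2}$.

A *test* consists of an $(s,s')$-descent followed by an $(s',s)$-descent.

*Claim. If a test succeeds, then $p\le r$. If moreover $p=r$, then for each $i\le p$, some round of the first descent starts at $C_i$ and visits $D_i$.*

For $1\le i\le p$, consider the last round of the first descent that starts at an index at least $i$. Let $D_{j_i}$ and $C_h$ be the targets of its two transfers. Since it is the last such round, $h-2<i$, that is, $h\le i+1$. By monotonicity,
$$V_s(C_i)<V_s(D_{j_i})\qquad\text{and}\qquad V_{s'}(D_{j_i})<V_{s'}(C_{i+1}).$$
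The second descent likewise gives indices $j'_i$ with
$$V_{s'}(C_i)<V_{s'}(D_{j'_i})\qquad\text{and}\qquad V_s(D_{j'_i})<V_s(C_{i+1}).$$
Comparing through $C_{i+1}$, we get $j_i<j'_{i+1}$ and $j'_i<j_{i+1}$ for all $i<p$. Thus $j_1,j'_2,j_3,\dots$ and $j'_1,j_2,j'_3,\dots$ are strictly increasing sequences of length $p$ in $\{1,\dots,r\}$. Hence $p\le r$.

If $p=r$, then $j_i=j'_i=i$ for all $i$. Suppose that the round chosen for $i$ started at an index greater than $i$. No round starts above $p$, so $i+1\le p$, and this round would also be the one chosen for $i+1$. This gives $j_i=j_{i+1}$, a contradiction. The claim follows.

**Soundness.** The automaton runs two tests.

- The first is on $P_1,\dots,P_{n+1}$ and $R_1,\dots,R_{n'}$. In each round it also checks that the starting cell and the visited cell $R_j$ carry the same symbol.
- The second is on $R_1,\dots,R_{n'}$ and $P_2,\dots,P_n$, with no check on symbols.

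By the claim, they give $n\le n'$ and $n'-1\le n-1$. So $n=n'$, and the second part of the claim shows that $P_i$ and $R_i$ carry the same symbol for each $i$. As this holds for both indices and letters, every accepted word encodes a solution.

**Completeness.** Encode a solution, and let $L$ be the number of cells. Put $\eta=1/(4L+6)$ and $\varepsilon=\eta/L$. Give cell $c$ one event at each time $c+i\varepsilon$ with $0\le i<1/\varepsilon$, the first being its header.

In each of the two comparisons, give $P_i$ rank $2i$ for $i\le n$, and give $R_j$ rank $2j+1$. Give the sentinel rank $2L+2$. In a cell of rank $\rho$, place $\uparrow$ at offset $\rho\eta<1/2$ and $\downarrow$ at offset $1-\rho\eta$.

A transfer of either type is possible from any cell to any cell of higher rank. Indeed, the offsets differ in the required direction by at least $L\varepsilon$, and fewer than $L$ hops are needed. So the monotonicity checks succeed. The descents succeed through the rounds $P_i\to R_i\to P_{i+1}$ in the first test and $R_j\to P_{j+1}\to R_{j+1}$ in the second. Each of these rounds lowers the starting index by one, or stops.

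**Shape of the automaton.** The automaton is nondeterministic. Each guard is tested in states that can be entered only through the reset of its hop. Every island therefore contains at most one guard, and the automaton is non-adjacent.

The checks and descents run in a fixed order, on disjoint sets of states. So each loop lies within one monotonicity check or one descent. A monotonicity check uses one guard. A descent uses $s$-hops in one direction and $s'$-hops in the other.

Taking $s=s'={\uparrow}$ gives case 1, and taking $s=s'={\downarrow}$ gives case 2. For $s\ne s'$, each descent uses either $x>1$ and $x<-1$, or $x<1$ and $x>-1$. This gives case 3. ∎

### Proof of Corollaries 7.2 and 7.3

The undecidable cases follow from Theorem 7.1. The pairs $\mathsf{Lower}$ and $\mathsf{Upper}$ partition the four kinds. A set that contains neither pair is therefore contained in $\mathsf{Future}$, $\mathsf{Past}$, $\mathsf{Near}$ or $\mathsf{Far}$.

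In the remaining cases of Corollary 7.2, at most one of $\mathsf{Near}$ and $\mathsf{Far}$ belongs to $\mathcal P$, so every automaton of $\mathcal C(\mathcal P)$ is tame. Corollary 6.2 gives the upper bound. Its hardness proof uses no loops, so it applies to every $\mathcal P$.

For Corollary 7.3, the cases $K=\mathsf{Future}$ and $K=\mathsf{Past}$ are decidable by Theorem 6.3. The first includes one-way 1-ATA, whose emptiness problem is not primitive recursive [11]. The second includes the same automata run from right to left on mirrored words, with an extra last letter as the origin of time.

In all other cases, $K$ is contained in $\mathsf{Near}$ or in $\mathsf{Far}$. Each non-zero constant then occurs only in lower bounds or only in upper bounds. The automaton is thus tame, and Corollary 6.2 applies. ∎
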